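\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{^{\mathsf c}}

\begin{document}

\title[A Short Proof at Optimal Density]{The $3k-4$ Theorem modulo a Prime:
A Short Proof at Optimal Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be prime, and let $A$ and $B$ be nonempty subsets of $G=\Z/p\Z$ with
$|A|\geq |B|$ and $A+B\neq G$. Write $|A+B|=|A|+|B|+r$ and
$C=-(G\setminus(A+B))$. Grynkiewicz proved that, when $|A+B|\leq p-r-3$ and
$|A+B|\leq |A|+1.01|B|-3$, each of $A$, $B$ and $C$ can be completed to an
arithmetic progression by adding at most $r+1$ elements, with one difference
serving for all three. He obtained $1.0527$ in place of $1.01$ under the
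stronger density restriction $|A+B|\leq p-9(r+3)$. We give a short proof of a
statement containing both results: the constant $19/18=1.0555\ldots$ is
admissible whenever $|A+B|\leq p-r-3$. The only results quoted are the
Cauchy-Davenport Theorem and two classical forms of the $3k-4$ Theorem for the
integers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $G=\Z/p\Z$. For subsets $A$ and $B$ of $G$ or of
$\Z$, we write $A\pm B=\{a\pm b:\;a\in A,\,b\in B\}$. The complement of
$A\subseteq G$ is $A\co$, and $[m,n]$ always denotes an interval of integers.

Our starting point is the description of integer sets with very small sumset,
which we need in the following form.

\begin{theorem}[$3k-4$ Theorem]\label{thm-Z}
Let $A$ and $B$ be finite, nonempty sets of integers with $|A+B|=|A|+|B|+r$. If
$|A|\geq r+4$ and $|B|\geq r+3$, then there are arithmetic progressions
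$P_A\supseteq A$, $P_B\supseteq B$ and $P\subseteq A+B$, all of the same
difference, with
$$|P_A|\leq |A|+r+1,\qquad |P_B|\leq |B|+r+1,\qquad |P|\geq |A|+|B|-1.$$
\end{theorem}

The theorem originates with Freiman \cite{Freiman}. For distinct summands, the
bounds on $P_A$ and $P_B$ are found in the work of Lev and Smeliansky \cite{LS}
and Stanchescu \cite{Stanchescu}, and the progression $P$ is due to Bardaji and
Grynkiewicz \cite[Corollary 1.2]{BG}. A unified account is
\cite[Theorem 7.1]{G-book}.

Now let $A,B\subseteq G$ be nonempty with $|A|\geq |B|$ and
$|A+B|=|A|+|B|+r<p$, and put $C=-(A+B)\co$. A long progression inside $A+B$ is
the same thing as a short progression around $C$, so the three sets play equal
roles. The analogue of Theorem \ref{thm-Z} is conjectured to hold as soon as all
three have at least $r+3$ elements, with small corrections when two of them are
translates of each other \cite[Conjecture 1.2]{G}. The condition $|C|\geq r+3$,
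which reads $|A+B|\leq p-r-3$, cannot be relaxed \cite[Example 4]{G}. Partial
results typically assume $r+3\leq\alpha|B|$ for some $\alpha\leq 1$, together
with a density restriction. We sort them as in \cite{G}, where a fuller survey
can be found.

\textbf{Small $r$.} The values $r=-1$, $0$ and $1$ were treated, respectively,
by Vosper \cite{Vosper}, by Hamidoune and R{\o}dseth \cite{HR}, and by
Hamidoune, Serra and Z\'emor \cite{HSZ}.

\textbf{Low and Mid-Range Density.} Very sparse sets can be transferred to the
integers \cite{BLR,GR}. For $A=B$, Freiman \cite{Freiman} used exponential sums
to reach $\alpha=0.4$ when $|A|<p/35$. Larger values of $\alpha$ are known at
smaller densities \cite{CSS,LSh,LSe}.

\textbf{High Density.} Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG}
reached $\alpha=0.136$ for $A=B$ and $|A+A|\leq\frac34p$. For arbitrary
summands, Grynkiewicz \cite[Theorem 1.3]{G} reached $\alpha=0.0527$ when
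$|A+B|\leq p-9(r+3)$.

\textbf{Optimal Density.} With no density restriction beyond $|A+B|\leq p-r-3$,
Serra and Z\'emor \cite{SZ} handled $A=B$ for $r<10^{-4}|A|$ and $p>2^{94}$.
Grynkiewicz \cite[Theorem 1.4]{G} then reached $\alpha=0.01$ for arbitrary
summands and all primes.

\medskip

The purpose of this paper is to prove the two theorems of Grynkiewicz by a much
shorter argument. Both are contained in the following statement, since
$\frac1{18}>0.0527$.

\begin{theorem}\label{thm-main}
Let $A$ and $B$ be nonempty subsets of $G=\Z/p\Z$, where $p$ is prime, such that
$|A|\geq |B|$, \ $A+B\neq G$ and
$$|A+B|=|A|+|B|+r\leq\min\Big\{|A|+\frac{19}{18}|B|-3,\quad p-r-3\Big\}.$$
Put $C=-(A+B)\co$. Then, for some nonzero $d\in G$, every $X\in\{A,B,C\}$ lies
in an arithmetic progression with difference $d$ and at most $|X|+r+1$ terms.
\end{theorem}

The proof has three steps.
\begin{itemize}
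\item[1.] Dyson transforms shrink the smallest of the three sets to a set $X$ of
size comparable to $r+3$, without changing $r$ (Proposition \ref{prop-shrink}).
\item[2.] Every element of $X-X$ is then an almost period of the largest set
$A$. By Parseval's identity, a dilation places all of $X$ in a short interval
$[0,m]$ (Lemma \ref{lem-arc}).
\item[3.] Averaging the Lev-Smeliansky inequality over all windows of length $m$
shows that one window misses $A$ (Lemma \ref{lem-gap}). Cutting $G$ open at this
window reduces the problem to Theorem \ref{thm-Z}.
\end{itemize}

The only earlier proof of the case $\alpha=0.01$ known to us is the one in
\cite{G}. It first establishes the high density theorem. It then combines that
theorem with bounds for atoms, the Ruzsa-Pl\"unnecke bounds for $2X$, $4X$ and
$8X$, a modified Lev-Shkredov theorem, two reduction theorems of Huicochea,
Lev's rectification threshold, and the known cases $r\leq 1$. None of these is
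used here, and the few numerical inequalities below can be checked by hand.

Several of our ideas have precedents. The plan of finding a small partner $X$ for
$A$, confining $X$ to an interval, and then finding a gap in $A$ is that of Serra
and Z\'emor \cite{SZ}. Step 1 is an elementary substitute for Hamidoune's atoms
\cite{Hamidoune}, and its two rounds imitate the way \cite{SZ} and \cite{G}
bound a $k$-atom by means of a $2$-atom. Rectifying by a large Fourier
coefficient goes back to Freiman, and Green and Ruzsa \cite{GR} used a
coefficient of an auxiliary set for this purpose. Tao \cite{Tao} likewise shrinks
a summand before looking for a character, and Lev \cite{Lev} studies almost
periods modulo $p$, including those coming from a difference set. Windows also
appear in \cite[Section 4]{SZ}, where the Cauchy-Davenport bound is applied in
each one. The saving in our proof comes from two places. Lemma \ref{lem-arc}
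needs no bound on the doubling of $X$, and Lemma \ref{lem-gap} does not need $X$
to be dense in $[0,m]$.

\section{Preliminaries}

For nonzero $d\in G$, let $\ell_d(A)$ be the least number of terms in an
arithmetic progression of difference $d$ that contains $A\subseteq G$. To
\textbf{dilate} is to multiply all sets under discussion by one nonzero residue.
We put $\omega=e^{2\pi i/p}$ and $S_A(\xi)=\sum_{a\in A}\omega^{\xi a}$ for
$\xi\in G$. The distance from a real number $x$ to the nearest integer is
$\|x\|$.

\subsection*{Basic Sumset Results}

Besides Theorem \ref{thm-Z}, we quote two inequalities. Both can be found in
\cite[Chapters 2 and 4]{Nathanson}.

\begin{theorem}[Cauchy-Davenport Theorem]\label{thm-CD}
Nonempty sets $A,B\subseteq G$ satisfy $|A+B|\geq\min\{p,\,|A|+|B|-1\}$.
\end{theorem}

\begin{theorem}[Lev-Smeliansky \cite{LS}]\label{thm-LS}
Let $X\subseteq[0,m]$ be a set of integers with $0,m\in X$ and $\gcd(X)=1$. If
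$U\subseteq\Z$ is finite and nonempty with $\max U-\min U<m$, then
$$|U+X|\geq\min\{m+|U|,\;|X|+2|U|-2\}.$$
\end{theorem}

\subsection*{Additive Trios and Rectification}

We use the language of trios from \cite{BDM} and \cite{G}. An
\textbf{$r$-trio} is a triple $(A,B,C)$ of nonempty subsets of $G$ with
$$0\notin A+B+C\quad\mbox{ and }\quad|A|+|B|+|C|=p-r.$$
The order of the three sets does not matter. Since $A+B$ misses $-C$, we have
\begin{equation}\label{eq-trio}
|A+B|\leq p-|C|=|A|+|B|+r,
\end{equation}
and similarly for the other two pairs. In particular, none of the sets is $G$,
and $r\geq-1$ by Theorem \ref{thm-CD}. We call the trio \textbf{linear} if there
is a nonzero $d\in G$ with $\ell_d(X)\leq|X|+r+1$ for all $X\in\{A,B,C\}$.

The next lemma is the usual passage to the integers (compare
\cite[Proposition 2.11]{G}).

\begin{lemma}\label{lem-rect}
Let $(A,B,C)$ be an $r$-trio with $|A|\geq r+4$ and $|B|\geq r+3$. If
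$\ell_d(A)+\ell_d(B)\leq p+1$ for some nonzero $d\in G$, then the trio is linear.
\end{lemma}

\begin{proof}
Dilate so that $d=1$, and lift $A$ and $B$ to sets $A_0,B_0\subseteq\Z$ lying in
intervals with $\ell_1(A)$ and $\ell_1(B)$ terms. Then $A_0+B_0$ lies among $p$
consecutive integers, so it maps bijectively onto $A+B$. By \eqref{eq-trio},
Theorem \ref{thm-Z} applies to $A_0+B_0$ with some $r'\leq r$ in place of $r$.
Reduce the three resulting progressions modulo $p$. The terms of $P$ remain
distinct, so the common difference remains nonzero. The progressions $P_A$ and
$P_B$ cover $A$ and $B$ as required. Finally, $-P\co$ is a progression of the
same difference that contains $C$, and it has at most $p-|A|-|B|+1=|C|+r+1$
terms.
\end{proof}

\subsection*{The Dyson Transform}

We now shrink one set of a trio while enlarging a second and leaving the third
alone.

\begin{lemma}\label{lem-dyson}
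Let $(A,B,C)$ be an $r$-trio with $|B|\geq\max\{|C|,2r\}$, and let $j$ be an
integer with $1\leq j<|C|$. Then there is an $r$-trio $(A,B',X)$ with
$B\subseteq B'$ and $|X|>j$ such that either $|X|\leq\frac52j$ or
$$|X\cap(X+d)|\leq j\quad\mbox{ for all nonzero $d\in G$}.$$
\end{lemma}

\begin{proof}
Among all $r$-trios $(A,B',X)$ with $B\subseteq B'$ and $|X|>j$, choose one with
$|X|$ minimal. Then $|X|\leq|C|\leq|B'|$. For $z\in G$, replacing $B'$ and $X$ by
$$B'\cup(X+z)\quad\mbox{ and }\quad X\cap(B'-z)$$
preserves the sum of their sizes and adds no new element to their sumset. By
minimality, every $z\in G$ therefore satisfies
\begin{equation}\label{eq-dich}
X+z\subseteq B'\quad\mbox{ or }\quad|B'\cap(X+z)|\leq j.
\end{equation}

\textbf{CASE 1:} Some translate of $X$ lies in $B'$.

Let $d\neq0$. As $d$ generates $G$ and $B'\neq G$, there is a $z$ with
$X+z\subseteq B'$ and $X+z+d\nsubseteq B'$. Then
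$|X\cap(X+d)|\leq|B'\cap(X+z+d)|\leq j$ by \eqref{eq-dich}.

\textbf{CASE 2:} No translate of $X$ lies in $B'$.

Let $N$ count the solutions of $b_1+x_1=b_2+x_2$ with $b_i\in B'$ and
$x_i\in X$. Sorting them by $z=b_1-x_2=b_2-x_1$ and using \eqref{eq-dich} gives
$$N=\sum_{z\in G}|B'\cap(X+z)|^2\leq j|B'||X|.$$
The Cauchy-Schwarz Inequality gives $|B'|^2|X|^2\leq N|B'+X|$. Hence, by
\eqref{eq-trio},
\[|X|\leq j\,\frac{|B'+X|}{|B'|}\leq j\,\frac{|B'|+|X|+r}{|B'|}
\leq\frac52j.\qedhere\]
\end{proof}

\begin{proposition}\label{prop-shrink}
Let $(A,B,C)$ be an $r$-trio with $|A|\geq|B|\geq|C|\geq r+3$ and $|B|\geq2r$.
Then there is an $r$-trio $(A,B',X)$ with
$$B\subseteq B',\qquad|X|\geq r+3,\qquad|X|+r\leq\tfrac72(r+3).$$
\end{proposition}

\begin{proof}
Let $(A,B',X)$ be given by Lemma \ref{lem-dyson} with $j=r+2$. Put $t=|X|+r$ and
suppose that $t>\frac72(r+3)$. Then $|X|>\frac52(r+2)+\frac{11}2\geq8$, so the
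second alternative of the lemma holds: distinct translates of $X$ share at most
$r+2$ elements.

Apply Lemma \ref{lem-dyson} again, now with $j=1$, to whichever of $(X,A,B')$
and $(X,B',A)$ has the larger middle set. In view of \eqref{eq-trio}, we obtain a
set $Y$ with
$$|Y|\geq2\quad\mbox{ and }\quad|X+Y|\leq|Y|+t,$$
such that either $|Y|=2$ or distinct translates of $Y$ share at most one element.
In the latter case, eight of the translates of $Y$ that make up $X+Y$ already
cover at least $8|Y|-\binom82$ elements, so $7|Y|\leq t+28$. Thus $|Y|\leq4+t/7$
in both cases.

In the same way, two translates of $X$ inside $X+Y$ give
$2|X|-(r+2)\leq|Y|+t$. Substituting $|X|=t-r$, we find
$$t\leq3r+2+|Y|\leq3(r+2)+t/7.$$
Hence $t\leq\frac72(r+2)$, a contradiction.
\end{proof}

\section{Almost Periods}

In this section, $A$ and $X$ are nonempty sets with $|A+X|\leq|A|+t$. For
$x,x'\in X$, both $A+x$ and $A+x'$ lie in $A+X$, so
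$|(A+x)\setminus(A+x')|\leq t$. In other words,
\begin{equation}\label{eq-period}
|(A+y)\setminus A|\leq t\quad\mbox{ for all $y\in X-X$}.
\end{equation}
We use \eqref{eq-period} twice in the first lemma. It forces $A$ to have a large
Fourier coefficient, and it forces the corresponding character to be nearly
constant on $X$.

\begin{lemma}\label{lem-arc}
Let $A,X\subseteq G$ be nonempty with $|A+X|\leq|A|+t$, and suppose that
$v:=|A||A\co|/p>t$. Then there is a nonzero $\xi\in G$ such that
$$\sin^2\Big(\frac{\pi\xi y}p\Big)\leq\frac{t^2}{|X-X|}\cdot\frac v{(v-t)^2}
\quad\mbox{ for all $y\in X-X$}.$$
\end{lemma}

\begin{proof}
Choose $\xi\neq0$ for which $M=|S_A(\xi)|$ is largest, and let
$$f(y)=|A\cap(A+y)|-\frac{|A|^2}p
=\frac1p\sum_{\eta\neq0}|S_A(\eta)|^2\omega^{\eta y}.$$
Then $f(0)=v$, and $f\geq v-t>0$ on $X-X$ by \eqref{eq-period}. Parseval's
identity gives
$$|X-X|(v-t)^2\leq\sum_{y\in G}f(y)^2=\frac1p\sum_{\eta\neq0}|S_A(\eta)|^4
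\leq M^2f(0)=M^2v.$$
On the other hand, for $y\in X-X$, it follows from \eqref{eq-period} that
$$2M\,|\sin(\pi\xi y/p)|=|(\omega^{\xi y}-1)S_A(\xi)|
=|S_{A+y}(\xi)-S_A(\xi)|\leq2t.$$
Eliminating $M$ completes the proof.
\end{proof}

The second lemma shows that, once $X$ lies in a short interval, $A$ has a gap
long enough to cut $G$ open. In the sumset $A+X$ below, the integers in $X$ are
read modulo $p$.

\begin{lemma}\label{lem-gap}
Let $X\subseteq[0,m]$ be a set of integers with $0,m\in X$, \ $\gcd(X)=1$ and
$s:=|X|-2\geq1$. Let $A\subseteq G$ be nonempty with $|A+X|\leq|A|+t$. If
$$2tm<sp\quad\mbox{ and }\quad2t(s+t)<s|A\co|,$$
then $A\co$ contains $m$ consecutive residues.
\end{lemma}

\begin{proof}
Let $\widetilde A\subseteq\Z$ be the full preimage of $A$. For $i\in\Z$, put
$$U_i=\widetilde A\cap[i,i+m-1]\quad\mbox{ and }\quad h_i=m-|U_i|.$$
Suppose the lemma fails, so that every $U_i$ is nonempty. By Theorem
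\ref{thm-LS},
$$\min\{h_i,s\}\leq|U_i+X|-2|U_i|
\leq\big|(\widetilde A+X)\cap[i,i+2m-1]\big|-2|U_i|.$$
Summing over one period, we obtain
\begin{equation}\label{eq-sum}
\sum_{i=0}^{p-1}\min\{h_i,s\}\leq2m|A+X|-2m|A|\leq2tm.
\end{equation}
As $2tm<sp$, some $h_i$ is less than $s$.

The sequence $(h_i)$ has period $p$. It increases from $h_i$ to $h_{i+1}$ only
when $i\in\widetilde A$ and $i+m\notin\widetilde A$, and then by $1$. This
happens at most $t$ times per period, by \eqref{eq-period} with $y=m$. Therefore
$h_i<s+t$ for every $i$, and so $\min\{h_i,s\}\geq\frac s{s+t}h_i$. Since
$\sum_{i=0}^{p-1}h_i=m|A\co|$, it now follows from \eqref{eq-sum} that
$s|A\co|\leq2t(s+t)$, contrary to hypothesis.
\end{proof}

\section{Optimal Density}

We prove Theorem \ref{thm-main} in a slightly more general form, which records
what the argument uses.

\begin{theorem}\label{thm-trio}
Let $(A,B,C)$ be an $r$-trio with $|A|\geq|B|\geq|C|\geq k$, where $k=r+3$. If
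$$|A\co|>17k\quad\mbox{ and }\quad v:=|A||A\co|/p\geq9k,$$
then the trio is linear.
\end{theorem}

\begin{proof}
We have $k\geq2$ and $2|B|+r\geq|B|+|C|+r=|A\co|>17k$, whence $|A|\geq|B|>8k$.
Let $(A,B',X)$ be the $r$-trio given by Proposition \ref{prop-shrink}, and put
$t=|X|+r$. Then
$$|X|\geq k,\qquad t\leq\tfrac72k,\qquad|A+X|\leq|A|+t.$$
It suffices to show that
\begin{equation}\label{eq-goal}
\ell_d(A)+\ell_d(X)\leq p+1\quad\mbox{ for some nonzero $d\in G$}.
\end{equation}
Indeed, $(A,X,B')$ is then linear by Lemma \ref{lem-rect}, say with difference
$d'$. As $B\subseteq B'$, this gives
$$\ell_{d'}(A)+\ell_{d'}(B)\leq|A|+|B'|+2r+2=p-|X|+r+2<p,$$
and a second application of Lemma \ref{lem-rect} shows that $(A,B,C)$ is linear.

If $|X|=2$, then \eqref{eq-goal} holds with $d$ the difference of the two
elements of $X$, because $A\neq G$. So assume $s:=|X|-2\geq1$, and put
$\rho=s/t$. From $t=s+k-1\leq2s+1\leq3s$, we get
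\begin{equation}\label{eq-rho}
\rho\geq\tfrac13\quad\mbox{ and }\quad(1-\rho)t<k.
\end{equation}
We also have
\begin{equation}\label{eq-five}
t^2/s=t/\rho\leq5k.
\end{equation}
For $\rho\geq\frac7{10}$, this follows from $t\leq\frac72k$. For
$\frac13\leq\rho\leq\frac7{10}$, it follows from \eqref{eq-rho}, since then
$\rho(1-\rho)>\frac15$. Finally, $2|X|-1\leq 2t+1<17k<p$, so Theorem
\ref{thm-CD} gives
\begin{equation}\label{eq-diff}
|X-X|\geq2s+3>\max\{2s,t\}.
\end{equation}

In proving \eqref{eq-goal}, we are free to dilate and to translate $X$. As
$v\geq9k>t$, Lemma \ref{lem-arc} applies, and we dilate so that $\xi=1$. Let
$$\theta=\max\{\|y/p\|:\;y\in X-X\}.$$

\textbf{Claim A:} $\theta<\frac13$ and $\theta<\frac\rho2$.

\begin{proof}[Proof of Claim A]
For $v>t>0$, the quantity $v/(v-t)^2$ decreases in $v$ and increases in $t$.
Thus Lemma \ref{lem-arc}, \eqref{eq-diff} and \eqref{eq-five} give
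$$\sin^2(\pi\theta)\leq\frac{t^2}{2s}\cdot\frac v{(v-t)^2}
\leq\frac{5k}2\cdot\frac{9k}{(11k/2)^2}=\frac{90}{121}<\frac34.$$
Hence $\theta<\frac13$, which also settles the second inequality when
$\rho\geq\frac23$.

Suppose $\frac13\leq\rho\leq\frac23$. The function
$$g(w)=\frac{\sqrt w}{w-1}=\sum_{n\geq0}w^{-n-1/2}$$
is decreasing and convex for $w>1$, and $v/t>9-9\rho\geq3$ by \eqref{eq-rho}.
Using Lemma \ref{lem-arc} with $|X-X|>t$, we get
$$\sin(\pi\theta)<g(v/t)<g(9-9\rho)\leq\sin(\pi\rho/2).$$
The last inequality compares a convex function of $\rho$ with a concave one, so
it only needs checking at $\rho=\frac13$ and $\rho=\frac23$. There it reads
$\frac{\sqrt6}5\leq\frac12$ and $\frac{\sqrt3}2\leq\frac{\sqrt3}2$. Hence
$\theta<\frac\rho2$.
\end{proof}

Translate $X$ so that $0\in X$, and represent its elements by integers of
absolute value at most $\theta p$. A difference $y$ of two of these integers lies
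within $\theta p$ of a multiple of $p$, while $|y|\leq2\theta p<(1-\theta)p$ by
Claim A. Therefore $|y|\leq\theta p$. Now subtract the least of these integers
from all of them, and divide the results by their greatest common divisor. That
divisor is less than $p$, so the division is a dilation, which we apply to $A$ as
well. We may thus assume that
$$X\subseteq[0,m],\qquad0,m\in X,\qquad\gcd(X)=1,\qquad m\leq\theta p.$$
By Claim A, we have $2tm<\rho tp=sp$. By \eqref{eq-five}, we have
$$\frac{2t(s+t)}s=2t+\frac{2t^2}s\leq7k+10k<|A\co|.$$
Lemma \ref{lem-gap} therefore gives $\ell_1(A)\leq p-m$. As
$\ell_1(X)\leq m+1$, this proves \eqref{eq-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $k=r+3$. The hypotheses say that $(A,B,C)$ is an $r$-trio with
$|A|,|B|\geq18k$ and $|C|\geq k$, and we must show that it is linear. Rename the
sets so that $|A|\geq|B|\geq|C|$, which preserves these bounds. Both $|A|$ and
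$|A\co|=|B|+|C|+r$ are at least $18k$, and one of them is at least $p/2$. Hence
$|A||A\co|/p\geq9k$, and Theorem \ref{thm-trio} applies.
\end{proof}

We close by noting that Theorem \ref{thm-trio} also contains
\cite[Theorem 3.5]{G}, the more technical result from which the high density
theorem is deduced there. Its hypotheses imply $|A|,|B|,|C|\geq9k$ and $p>42k$.
With $A$ the largest of the three sets, we then have $|A\co|\geq18k+r>17k$ and
$|A|\geq\frac{p-r}3>\frac{41}3k$. Consequently
$|A||A\co|/p>\frac{41}3\big(1-\frac{41}{126}\big)k>9k$.

\end{document}
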